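\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\bs}{\mathbin{\#}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}

\title{Measures of symmetry under Minkowski and Blaschke addition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Following Gr\"unbaum, a measure of central symmetry is called superminimal if a sum of two convex bodies is never less symmetric than both summands. We decide, in every dimension and for Minkowski as well as Blaschke addition, which of six classical measures have this property. In particular, the measures of K\"ovner--Besicovitch, Estermann and Winternitz never have it. We also show that in $\R^d$, $d\ge3$, no measure of symmetry at all is superminimal for both additions, although each addition separately admits an affine invariant superminimal measure.
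\end{abstract}

\section{Introduction}

In his survey \cite{Gru63} of 1963, B.~Gr\"unbaum singled out a natural requirement for a function $f$ that measures the central symmetry of convex bodies. The measure is \emph{superminimal} if
\[
f(K+L)\ge\min\{f(K),f(L)\}
\]
for all convex bodies $K,L$. Minkowski's measure, which is defined by an inclusion, is easily seen to be superminimal. Most of the other classical measures are defined by volumes. They compare a body with its largest symmetric subset (K\"ovner--Besicovitch), its smallest symmetric convex superset (Estermann), its difference body or its Blaschke body, or they compare the two parts into which it is cut by hyperplanes (Winternitz). To our knowledge, Gr\"unbaum's problem of superminimality has remained undecided for these measures, apart from the elementary case of the difference body in the plane. The same question arises for Blaschke addition, that is, the addition of surface area measures. This agrees with Minkowski addition in the plane, but not in higher dimensions.

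Here we answer the question for all these measures and both additions (Theorems \ref{T1} and \ref{T2}). Only the two easy cases just mentioned are positive. For the measures of K\"ovner--Besicovitch and Estermann we also find the exact order of the symmetry that can be lost in a Minkowski sum.

One may then ask for a better measure, compatible with both additions. Our main result, Theorem \ref{T3}, says that from dimension three on there is none. By alternately adding symmetric bodies in the two senses, an arbitrarily small asymmetry can be amplified to one of fixed size. The reason is that a polytope does not depend on its surface area measure in a Lipschitz manner: cutting off a vertex at depth $t$ changes the measure only by an amount of order $t^{d-1}$. This example is familiar from the stability theory of Minkowski's existence theorem; see \cite{Sch93}, Section 7.2, and \cite{HS02}. The stability estimates of that theory keep the bodies under control through an unbounded number of additions.

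\section{Preliminaries and main results}

For notions and results from convex geometry that are used without explanation, see \cite{Sch93}.

We work in $\R^d$, $d\ge2$, with origin $o$, scalar product $\ip{\cdot}{\cdot}$, standard basis $e_1,\dots,e_d$ and unit ball $B^d$, and we put $\one:=e_1+\dots+e_d$ and $C:=[-1,1]^d$. The space $\cK^d$ of convex bodies (compact convex sets with interior points) carries the Hausdorff metric $\delta$. A body is \emph{symmetric} if it has a centre of symmetry. We write $V(K)$ for the volume of $K$, $h_K$ for its support function, $F(K,u)$ for its support set with outer normal vector $u$, and $S_K$ for its surface area measure. The mixed volume $V_1(K,M):=\frac1d\int h_M\,dS_K$ satisfies Minkowski's inequality
\begin{equation}\label{mink}
V_1(K,M)^d\ge V(K)^{d-1}V(M).
\end{equation}

By Minkowski's existence and uniqueness theorem, a finite Borel measure on the unit sphere which has centroid $o$ and is not concentrated on a great subsphere is the surface area measure of a convex body, unique up to translation. If the measure has finite support, the body is a polytope. The \emph{Blaschke sum} $K\bs L$ is defined, up to translation, by $S_{K\bs L}=S_K+S_L$. The \emph{Blaschke body} $\nabla K$ is the $o$-symmetric body with surface area measure $\frac12(S_K+S_{-K})$. Thus
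\begin{equation}\label{even}
V_1(\nabla K,M)=V_1(K,M)\qquad\text{if }M=-M.
\end{equation}
Further, $\Delta K:=\frac12(K-K)$.

By a \emph{measure of symmetry} we understand a continuous function $f:\cK^d\to[0,1]$, invariant under translations and dilatations, such that $f(K)=1$ if and only if $K$ is symmetric. We call it \emph{Minkowski superminimal} if $f(K+L)\ge\min\{f(K),f(L)\}$ for all $K,L\in\cK^d$, and \emph{Blaschke superminimal} if the same holds with $K\bs L$ in place of $K+L$.

The six classical measures are the following; all of them are affine invariant.
\begin{align*}
f_{\rm M}(K)&:=\max\{\lambda\ge0: -\lambda(K-z)\subset K-z\text{ for some }z\in K\},\\
f_{\rm KB}(K)&:=\max_z\frac{V(K\cap(2z-K))}{V(K)},\\
f_{\rm E}(K)&:=\max_z\frac{V(K)}{V(\conv(K\cup(2z-K)))},\\
f_{\rm W}(K)&:=\max_{z\in\inter K}\ \min_{H\ni z}\frac{V(K\cap H^+)}{V(K\cap H^-)},\\
f_{\rm D}(K)&:=\frac{V(K)}{V(\Delta K)},\qquad
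f_{\rm B}(K):=\frac{V(K)}{V(\nabla K)}.
\end{align*}
Here $H$ runs through the oriented hyperplanes containing $z$, and $H^\pm$ are the closed halfspaces bounded by $H$. We express our estimates in terms of the asymmetries
\[
\alpha_X:=1-f_X,\qquad X\in\{{\rm M,KB,E,W,D,B}\}.
\]
The constants $c_1,c_2,\dots$ are positive. Unless other data are mentioned, they depend only on $d$.

The first theorem concerns Minkowski addition.

\begin{theorem}\label{T1}
Let $d\ge2$. There are a symmetric polytope $L$ and polytopes $K_\varepsilon$ such that, for all sufficiently small $\varepsilon>0$,
\begin{align*}
\alpha_X(K_\varepsilon)&\le\varepsilon^d, & \alpha_X(K_\varepsilon+L)&\ge c_1\varepsilon &&\text{for }X\in\{{\rm KB,E,W}\},\\
\alpha_X(K_\varepsilon)&\le\varepsilon^d, & \alpha_X(K_\varepsilon+L)&\ge c_1\varepsilon^2 &&\text{for }X\in\{{\rm D,B}\}.
\end{align*}
Hence $f_{\rm KB},f_{\rm E},f_{\rm W}$ are not Minkowski superminimal, and for $d\ge3$ neither are $f_{\rm D},f_{\rm B}$. On the other hand, for $X\in\{{\rm KB,E}\}$ and all $K,M\in\cK^d$,
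\begin{equation}\label{subst}
\alpha_X(K+M)\le16d\,\max\{\alpha_X(K),\alpha_X(M)\}^{1/d},
\end{equation}
and the exponent $1/d$ cannot be increased.
\end{theorem}

Under Blaschke addition, Minkowski's measure fails as well.

\begin{theorem}\label{T2}
Let $d\ge3$. There are a symmetric polytope $L$ and polytopes $K_\varepsilon$ such that, for all sufficiently small $\varepsilon>0$,
\begin{align*}
\alpha_{\rm M}(K_\varepsilon)&\le\varepsilon, & \alpha_{\rm M}(K_\varepsilon\bs L)&\ge c_2\varepsilon^{1/(d-1)},\\
\alpha_X(K_\varepsilon)&\le\varepsilon^2, & \alpha_X(K_\varepsilon\bs L)&\ge c_2\varepsilon &&\text{for }X\in\{{\rm KB,E,W}\},\\
\alpha_X(K_\varepsilon)&\le\varepsilon^2, & \alpha_X(K_\varepsilon\bs L)&\ge c_2\varepsilon^{d/(d-1)} &&\text{for }X\in\{{\rm D,B}\}.
\end{align*}
Hence none of the six measures is Blaschke superminimal.
\end{theorem}

The main result applies to arbitrary measures.

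\begin{theorem}\label{T3}
For $d\ge3$, no measure of symmetry on $\cK^d$ is both Minkowski and Blaschke superminimal. More precisely, no measure of symmetry $f$ satisfies
\begin{equation}\label{both}
f(K+L)\ge f(K)\quad\text{and}\quad f(K\bs L)\ge f(K)
\end{equation}
for all $K\in\cK^d$ and all symmetric $L\in\cK^d$.
\end{theorem}

Neither affine invariance nor rotation invariance is assumed here. The restriction on the dimension is necessary, and so is the use of both additions; this is shown in Section \ref{sec8}. Except for the case covered by \eqref{subst}, we do not claim that the exponents in Theorems \ref{T1} and \ref{T2} are optimal.

In high dimensions, the loss of symmetry can be almost complete. Take the planar bodies $K_\varepsilon,L$ of Theorem \ref{T1} and their Cartesian powers of order $n=\lceil\varepsilon^{-3/2}\rceil$. By its definition, $f_{\rm KB}$ is multiplicative on Cartesian products. As $\varepsilon\to0$, we therefore get
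\[
f_{\rm KB}(K_\varepsilon^n)\to1,\qquad f_{\rm KB}(L^n)=1,\qquad f_{\rm KB}(K_\varepsilon^n+L^n)\to0 .
\]

Sections \ref{sec3} and \ref{sec4} contain the tools, and the three theorems are proved in Sections \ref{sec5}--\ref{sec7}. Of these tools, the proof of Theorem \ref{T3} needs only Lemma \ref{L2}.

\section{Auxiliary comparison and stability results}\label{sec3}

The first lemma reduces the estimates for the five volume measures to upper bounds for $\alpha_{\rm E}$ and lower bounds for $\alpha_{\rm W}$ and $\alpha_{\rm B}$.

\begin{lemma}\label{L1}
On $\cK^d$ we have
\begin{gather}
\alpha_{\rm W}\le2\alpha_{\rm KB}\le4\alpha_{\rm E},\qquad
\alpha_{\rm B}\le\alpha_{\rm D}\le\alpha_{\rm E},\label{comp1}\\
\alpha_{\rm E}\le d\,\alpha_{\rm M},\qquad
\alpha_{\rm M}\le4\alpha_{\rm KB}^{1/d}.\label{comp2}
\end{gather}
\end{lemma}

\begin{proof}
Let $V(K)=1$. In each step we translate $K$ so that the relevant optimal point $z$ is the origin.

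If $V(K\cap-K)=\kappa$, then each halfspace with $o$ in its boundary contains a part of $K$ of volume between $\kappa/2$ and $1-\kappa/2$. Hence $f_{\rm W}\ge\kappa/(2-\kappa)$, which gives $\alpha_{\rm W}\le2\alpha_{\rm KB}$.

Let $M:=\conv(K\cup-K)$ have volume $1/f_{\rm E}$. Then $V(K\cap-K)\ge2-V(M)$, so $\alpha_{\rm KB}\le\alpha_{\rm E}/f_{\rm E}$. This gives $\alpha_{\rm KB}\le2\alpha_{\rm E}$ if $f_{\rm E}\ge1/2$, and otherwise that inequality is trivial. From $\Delta K\subset M$ we get $\alpha_{\rm D}\le\alpha_{\rm E}$.

Let $v_j$ be the mixed volume of $d-j$ copies of $K$ and $j$ copies of $-K$. We have $v_j=v_{d-j}$, and the sequence is log-concave by the Aleksandrov--Fenchel inequality. Therefore $v_j\ge v_1\ge v_0$ for $1\le j\le d-1$. With \eqref{even} and \eqref{mink}, it follows that
\begin{align*}
V(\Delta K)&=2^{-d}\sum_{j=0}^d\binom dj v_j\ge\frac{v_0+v_1}2\\
&=V_1(\nabla K,\Delta K)\ge V(\nabla K)^{(d-1)/d}\,V(\Delta K)^{1/d}.
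\end{align*}
Thus $\alpha_{\rm B}\le\alpha_{\rm D}$, and \eqref{comp1} is proved.

If $-\lambda K\subset K$ with $0<\lambda\le1$, then $K\subset\lambda^{-1}(K\cap-K)$. Hence $f_{\rm E}\ge f_{\rm M}^d$, which yields the first inequality of \eqref{comp2}.

For the second, let $M:=K\cap-K$ have volume $\kappa=f_{\rm KB}$; we may assume $\kappa\ge1/2$. Let $x\in K$ have the largest norm $r\ge1$ with respect to the unit ball $M$, and put $\sigma:=(r-1)/(r+1)$. The set $(1-\sigma)x+\sigma M$ lies in $K$, and its points have norm at least $(1-\sigma)r-\sigma=1$. Hence $\sigma^d\kappa\le1-\kappa$. Since $K\subset rM\subset-rK$, we obtain $\alpha_{\rm M}\le1-1/r\le2\sigma\le4(1-\kappa)^{1/d}$.
\end{proof}

Next we need the stability of Minkowski's problem. Let $\|\cdot\|$ denote the total variation norm of signed measures. Diskant's theorem (\cite{Dis72}; see \cite{Sch93}, Theorem 7.2.2, and \cite{HS02} for a stronger version) is the following statement. For $0<r<R$ there are $\varepsilon_0,c>0$, depending only on $d,r,R$, such that any two bodies $K,K'$ with inradius at least $r$, circumradius at most $R$ and $\|S_K-S_{K'}\|\le\varepsilon_0$ satisfy $\delta(K,K'+x)\le c\|S_K-S_{K'}\|^{1/d}$ for some $x\in\R^d$. As in \cite{HS10}, Lemmas 3.2--3.4, the bounds for the radii can be read off from the measures.

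\begin{lemma}\label{L2}
Let $\mathcal F\subset\cK^d$ be compact. There are constants $c_3,c_4$, depending only on $\mathcal F$, with the following property. If $K\in\mathcal F$, $K'\in\cK^d$ and $\|S_K-S_{K'}\|\le c_3$, then
\[
\delta(K,K'+x)\le c_4\|S_K-S_{K'}\|^{1/d}
\]
for some $x\in\R^d$. If both bodies are $o$-symmetric, one can take $x=o$.
\end{lemma}

\begin{proof}
All bounds in this proof depend only on $\mathcal F$. For small $c_3$, the surface area of $K'$ is bounded above, and by Cauchy's projection formula the hyperplane projections of $K'$ have $(d-1)$-volume at least some $b>0$. The first fact bounds $V(K')$ from above, and the second bounds the diameter $D$ of $K'$ from below. Projecting along a diameter, we have $V(K')\ge Db/d$. So $D$ is bounded above and $V(K')$ is bounded below. The inradius of $K'$ is at least its volume divided by its surface area. Now Diskant's theorem applies.

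If both bodies are $o$-symmetric, the estimate holds for $x$ and for $-x$. By convexity in $x$, it then holds for $o$.
\end{proof}

Finally, we record a way to detect asymmetry. For vectors $n_1,\dots,n_d$, put
\begin{equation}\label{tau}
\tau(K):=\sum_{i=1}^dh_K(n_i)-h_K\Bigl(\sum_{i=1}^dn_i\Bigr).
\end{equation}
This functional is continuous and translation invariant. If $o\in K$ and $-\lambda K\subset K$, then $|h_K(u)-h_K(-u)|\le(1-\lambda)\operatorname{diam}K$ for all unit vectors $u$. Therefore
\begin{equation}\label{taum}
|\tau(K)-\tau(-K)|\le2\,\alpha_{\rm M}(K)\,\operatorname{diam}K\,\sum_{i=1}^d|n_i| .
\end{equation}

\section{Two preparatory estimates for polytopes}\label{sec4}

In this section, $P\in\cK^d$ is a fixed $o$-symmetric polytope, and $U=-U$ is the set of outer unit normals of its facets. For $h\in\R^U$, let
\[
P(h):=\{x\in\R^d:\ip xu\le h(u)\text{ for all }u\in U\}.
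\]
If $h$ is close to $h_P|_U$, then $P(h)$ has a facet for each $u\in U$, and its support numbers are the $h(u)$. The $(d-1)$-volume $A_u$ of this facet is a Lipschitz function of $h$ there. In fact, a translate of the facet contains a fixed $(d-1)$-ball and is defined by inequalities with fixed normals, whose right-hand sides are linear in $h$. Moreover, $\partial V(P(h))/\partial h(u)=A_u$.

For a polytope $Q$ with all facet normals in $U$, we put
\[
a(Q):=\max_{u\in U}|A_u(Q)-A_{-u}(Q)|.
\]

\begin{lemma}\label{L3}
There is a constant $c_5$, depending only on $P$, such that $\alpha_{\rm W}(Q)\ge c_5\,a(Q)$ for all polytopes $Q$ with facet normals in $U$ that are sufficiently close to $P$.
\end{lemma}

\begin{proof}
Otherwise there are such polytopes $Q_k\to P$ with $a(Q_k)>0$ and $\alpha_{\rm W}(Q_k)/a(Q_k)\to0$. Let $z_k$ be a point at which $f_{\rm W}(Q_k)$ is attained. Every hyperplane through an accumulation point of $(z_k)$ halves the volume of $P$, hence $z_k\to o$. After translations, we can assume that $z_k=o$.

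Put $p_k(u):=h_{Q_k}(u)-h_{Q_k}(-u)$ for $u\in U$, and let $\pi_k:=\max_u|p_k(u)|$. Since $A_{-u}(Q_k)=A_u(-Q_k)$, the Lipschitz property gives $a(Q_k)=O(\pi_k)$. In particular, $\pi_k>0$ and
\begin{equation}\label{small}
\alpha_{\rm W}(Q_k)/\pi_k\to0 .
\end{equation}
Passing to a subsequence, we have $p_k/\pi_k\to p\ne0$.

With $\rho$ denoting radial functions, define
\[
g_k(v):=\frac{\rho_{Q_k}(v)^d-\rho_{-Q_k}(v)^d}{\pi_k}
\]
for unit vectors $v$. The support numbers of $Q_k$ and $-Q_k$ differ by factors $1+O(\pi_k)$, so the odd functions $g_k$ are uniformly bounded. Suppose that the ray in direction $v$ meets the relative interior of $F(P,u)$. For large $k$ it then meets the facets of $Q_k$ and $-Q_k$ with normal $u$, so that $\rho_{\pm Q_k}(v)=h_{Q_k}(\pm u)/\ip vu$. Hence
\[
g_k(v)\to g(v):=d\,\rho_P(v)^d\,\frac{p(u)}{h_P(u)} .
\]
This defines, almost everywhere, a bounded odd function $g$ that is not the zero function.

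For each unit vector $\theta$, the number $(\pi_k/d)\int_{\{\ip v\theta\ge0\}}g_k\,dv$ is the difference of the volumes into which $\theta^\perp$ cuts $Q_k$. Its absolute value is at most $\alpha_{\rm W}(Q_k)V(Q_k)$. By \eqref{small} and dominated convergence, the integral of $g$ over every hemisphere vanishes. An odd square integrable function with this property is zero almost everywhere (Funk's theorem; see \cite{Sch70} or \cite{Gro96}, Section 3.4). This is a contradiction.
\end{proof}

\begin{lemma}\label{L4}
There is a constant $c_6$, depending only on $P$, such that $\alpha_{\rm B}(Q)\ge c_6\,a(Q)^2$ for all polytopes $Q$ with facet normals in $U$ that are sufficiently close to $P$.
\end{lemma}

\begin{proof}
The polytope $B:=\nabla Q$ has its facet normals in $U$, and it is close to $P$ by Lemma \ref{L2}. Choose $u\in U$ with $A_u(Q)-A_{-u}(Q)=a:=a(Q)$. For small $s\ge0$, let $M$ arise from $B$ by decreasing the support number for $u$ by $s$ and increasing that for $-u$ by $s$. By \eqref{even},
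\[
V_1(Q,M)=V(B)-sa/d .
\]
Since $A_u(B)=A_{-u}(B)$ and the facet volumes are Lipschitz, we have $V(M)\ge V(B)-c_7s^2$, with $c_7$ depending only on $P$.

Take $s:=a/(2dc_7)$ and put $y:=sa/(dV(B))$. Both numbers are small if $Q$ is close to $P$. From \eqref{mink} we get
\[
f_{\rm B}(Q)^{d-1}\le\frac{(1-y)^d}{1-y/2}\le1-\frac y2 .
\]
Thus $\alpha_{\rm B}(Q)\ge y/(2d-2)$, which is the assertion.
\end{proof}

\section{Proof of Theorem \ref{T1}}\label{sec5}

For $0<\varepsilon\le1$, cut a vertex off the cube:
\[
K_\varepsilon:=\{x\in C:\ip x\one\le d-\varepsilon\},\qquad L:=K_1-K_1 .
\]
Since $K_\varepsilon\subset C$, we have $\alpha_{\rm E}(K_\varepsilon)\le\varepsilon^d/(2^dd!)$. The upper bounds for $\alpha_X(K_\varepsilon)$ follow from \eqref{comp1}.

All the polytopes $K_\varepsilon$ have the same normal fan. It refines the fan of $C$ and is refined by that of $L$. Therefore $Q_\varepsilon:=K_\varepsilon+L$ has the same facet normals as the $o$-symmetric polytope $P:=C+L$, and $Q_\varepsilon\to P$ as $\varepsilon\to0$.

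Let $T:=F(K_1,\one)$, which is a $(d-1)$-simplex. Support sets add under Minkowski addition, and $F(K_\varepsilon,-\one)$ is a point. Hence $F(Q_\varepsilon,\one)$ and $F(Q_\varepsilon,-\one)$ are translates of $(1+\varepsilon)T$ and $-T$, respectively. It follows that $a(Q_\varepsilon)\ge\varepsilon V_{d-1}(T)$, where $V_{d-1}$ denotes $(d-1)$-volume. Lemmas \ref{L3} and \ref{L4} give the lower bounds for $X={\rm W}$ and $X={\rm B}$, and \eqref{comp1} gives the others.

It remains to prove \eqref{subst}. Let $\lambda:=\min\{f_{\rm M}(K),f_{\rm M}(M)\}$. After translations, $-\lambda K\subset K$ and $-\lambda M\subset M$. Adding these inclusions shows that $f_{\rm M}$ is Minkowski superminimal. For $X\in\{{\rm KB,E}\}$, Lemma \ref{L1} now yields
\begin{align*}
\alpha_X(K+M)&\le2d\,\alpha_{\rm M}(K+M)\le2d\max\{\alpha_{\rm M}(K),\alpha_{\rm M}(M)\}\\
&\le16d\max\{\alpha_X(K),\alpha_X(M)\}^{1/d}.
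\end{align*}
The pairs $(K_\varepsilon,L)$ show that no larger exponent is possible, whatever the constant. \qed

\section{Proof of Theorem \ref{T2}}\label{sec6}

This time we cut off a $(d-2)$-face of the cube:
\[
K_\varepsilon:=\{x\in C:x_1+x_2\le2-\varepsilon\},\qquad 0<\varepsilon\le1 .
\]
From $(1-\varepsilon/2)C\subset K_\varepsilon\subset C$ we get $\alpha_{\rm M}(K_\varepsilon)\le\varepsilon/2$. The removed volume shows that $\alpha_{\rm E}(K_\varepsilon)\le\varepsilon^2/8$. With \eqref{comp1}, this proves the upper bounds. Put $n:=(e_1+e_2)/\sqrt2$. Then $\|S_{K_\varepsilon}-S_C\|=O(\varepsilon)$, and
\begin{equation}\label{areas}
\begin{gathered}
S_{K_\varepsilon}(\{n\})=2^{d-2}\sqrt2\,\varepsilon,\qquad S_{K_\varepsilon}(\{-n\})=0,\\
S_{K_\varepsilon}(\{-e_1\})-S_{K_\varepsilon}(\{e_1\})=2^{d-2}\varepsilon .
\end{gathered}
\end{equation}
The new facet is long and thin. We choose $L$ so that, in the Blaschke sum, it is moved to a vertex.

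Let $y_1,\dots,y_d$ be unit vectors forming the vertices of a regular simplex with centre $o$ in $n^\perp$, and put $n_i:=n+y_i/4$. These vectors are linearly independent, and $\sum n_i=dn$. Consider the $o$-symmetric polytope
\[
P_0:=\{x\in2C:|\ip x{n_i}|\le1\text{ for }i=1,\dots,d\}.
\]
At the point $n$, exactly the $d$ constraints $\ip x{n_i}\le1$ are active. Each of the points $2e_1-\frac32e_2$, $2e_2-\frac32e_1$, $2e_3,\dots,2e_d$ lies in $P_0$ and has exactly one active constraint. Hence $P_0$ has facets with all the normals $\pm e_i$.

Let $P$ be a dilate of $P_0$ in which these $2d$ facets have $(d-1)$-volume greater than $2^{d-1}$, and let $U$ be its set of facet normals. The support set $F(P,n)$ is a single vertex $v$, which lies only on the facets with normal vectors $n_1,\dots,n_d$. By Minkowski's theorem, there is a symmetric polytope $L$ with $S_L=S_P-S_C$.

Put $P_\varepsilon:=K_\varepsilon\bs L$. Its set of facet normals is $U\cup\{n\}$. By Lemma \ref{L2}, we can choose the translations so that $P_\varepsilon\to P$. Then also $Q_\varepsilon:=P(h_{P_\varepsilon}|_U)\to P$, and $P_\varepsilon$ arises from $Q_\varepsilon$ by a single cut with normal $n$. The removed cap shrinks to $\{v\}$. For small $\varepsilon$, it is therefore a simplex with outer normal vectors $n_1,\dots,n_d,-n$, and it meets no other facets of $Q_\varepsilon$. Its shape is thus fixed, and the area of its base is given by \eqref{areas}. Hence it has
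\begin{equation}\label{cap}
\text{height }\ t_\varepsilon=c_8\varepsilon^{1/(d-1)}\quad\text{and volume }\ c_9\varepsilon^{d/(d-1)} .
\end{equation}

\emph{Minkowski's measure.} The functional \eqref{tau} satisfies $\tau(P_\varepsilon)=d\,t_\varepsilon$. The facets of $P_\varepsilon$ with normal vectors $-n_1,\dots,-n_d$ have a common vertex, so $\tau(-P_\varepsilon)=0$. By \eqref{taum} and \eqref{cap}, $\alpha_{\rm M}(P_\varepsilon)\ge c_{10}\varepsilon^{1/(d-1)}$.

\emph{The measures $f_{\rm W},f_{\rm KB},f_{\rm E}$.} The cap does not meet the facets with normals $\pm e_1$. So \eqref{areas} gives $a(Q_\varepsilon)\ge2^{d-2}\varepsilon$, and Lemma \ref{L3} gives $\alpha_{\rm W}(Q_\varepsilon)\ge c_{11}\varepsilon$. We can write $f_{\rm W}=\mu/(V-\mu)$, where
\[
\mu(K):=\max_z\min_{H\ni z}V(K\cap H^+)\le V(K)/2 .
\]
The functional $\mu$ is monotone under inclusion. Hence, by \eqref{cap},
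\[
f_{\rm W}(P_\varepsilon)\le f_{\rm W}(Q_\varepsilon)+O(\varepsilon^{d/(d-1)}).
\]
Thus $\alpha_{\rm W}(P_\varepsilon)\ge c_{11}\varepsilon/2$ for small $\varepsilon$. The bounds for $X={\rm KB}$ and $X={\rm E}$ follow from \eqref{comp1}.

\emph{The measures $f_{\rm B},f_{\rm D}$.} Let $B:=\nabla P_\varepsilon$. Its set of facet normals is $U\cup\{n,-n\}$, and it tends to $P$ by Lemma \ref{L2}. Omitting the constraint with normal $-n$, we obtain a polytope $M\supset B$. The argument leading to \eqref{cap}, now with half the base area, shows that
\[
V(M)=V(B)+c_9(\varepsilon/2)^{d/(d-1)} .
\]
On $U\cup\{n\}$ we have $h_M=h_B$. Therefore $V_1(P_\varepsilon,M)=V_1(P_\varepsilon,B)=V(B)$, by \eqref{even}. Now \eqref{mink} gives $f_{\rm B}(P_\varepsilon)^{d-1}\le V(B)/V(M)$, and hence $\alpha_{\rm B}(P_\varepsilon)\ge c_{12}\varepsilon^{d/(d-1)}$. Since $\alpha_{\rm D}\ge\alpha_{\rm B}$, all estimates are proved. For $d\ge3$ we have $1/(d-1)<1$ and $d/(d-1)<2$, which yields the last assertion. \qed

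\section{Proof of Theorem \ref{T3}}\label{sec7}

We start from a parallelotope with one vertex cut off at depth $t$. Adding a suitable segment enlarges the area of the small facet from order $t^{d-1}$ to order $t^{d-2}$. Blaschke addition of another parallelotope turns this facet into a simplex again, so that the depth becomes of order $t^{(d-2)/(d-1)}$. The segment also creates unwanted facets. To keep them away from the vertex, we shrink its normal cone slightly in each step.

For $s\in[0,1]$, define
\[
n_i^s:=e_i+s\one,\qquad
C_s:=\{x:|\ip x{n_i^s}|\le1\text{ for }i=1,\dots,d\},
\]
and let $N_s$ be the positive hull of $n_1^s,\dots,n_d^s$. This is the normal cone of $C_s$ at its vertex $v_s:=\one/(1+ds)$, and it contains $\one$ in its interior. The symmetric matrix with columns $n_i^s$ has its eigenvalues in $[1,d+1]$. Hence the parallelotopes $C_s$ form a compact family, and
\[
(d+1)^{-1}B^d\subset C_s\subset\sqrt d\,B^d .
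\]
Let $m_1^s,\dots,m_d^s$ be the basis dual to $n_1^s,\dots,n_d^s$. Then $m_i^s-m_j^s=e_i-e_j$. So $-\conv\{m_1^s,\dots,m_d^s\}$ is a translate of the simplex
\[
T:=-\conv\{e_1,\dots,e_d\}.
\]

Let $t>0$. We say that a polytope $K\in\cK^d$ is \emph{of type $(s,t)$} if
\begin{itemize}
\item[(i)] $K\subset(\sqrt d+1)B^d$;
\item[(ii)] $h_K-t\,h_T$ is linear on $N_s$;
\item[(iii)] $h_K$ is linear on $-N_s$.
\end{itemize}
For $t\le1$, an example is
\begin{equation}\label{start}
\Bigl\{x\in C_s:\sum_{i=1}^d\ip x{n_i^s}\le d-t\Bigr\}.
\end{equation}
Let $I$ be the segment with endpoints $\pm(e_1-e_2)$.

\begin{lemma}\label{L5}
Let $d\ge3$ and $0\le r<s\le1$, and let $K$ be of type $(r,t)$. There is a translate $K'$ of the Blaschke sum of $C_s$ and a dilate of $K+I$ such that $K'\supset(2d+2)^{-1}B^d$ and $K'$ is of type $(s,t')$, where
\begin{equation}\label{gain}
(t')^{d-1}\ge c_{13}(s-r)^d\,t^{d-2}.
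\end{equation}
\end{lemma}

\begin{proof}
Write $\gamma:=s-r$.

First we examine the facets of $K+I$. A support set $F(K,y)$ is determined by the values of $h_K$ near $y$. By (ii), for $y\in\inter N_r$ the set $F(K+I,y)$ is therefore a translate of $F(tT+I,y)$. The polytope $tT+I$ lies in a hyperplane orthogonal to $\one$, so this support set has dimension $d-1$ only if $y$ is a multiple of $\one$. Further, $tT+I$ contains the prism $I-t\conv\{e_2,\dots,e_d\}$, whence
\begin{equation}\label{prism}
V_{d-1}(F(K+I,\one))\ge c_{14}t^{d-2}.
\end{equation}
For $y\in-\inter N_r$, condition (iii) shows that $F(K+I,y)$ is a point or a segment. Since $d\ge3$, it is not a facet. Thus $\one$ is the only direction of a facet normal of $K+I$ in $\inter N_r\cup-\inter N_r$.

Next we show that
\begin{equation}\label{gap}
h_{C_s}(y)-\ip{v_s}y\ge c_{15}\gamma\qquad\text{for all unit vectors }y\notin\inter N_r .
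\end{equation}
Write $y=\sum a_in_i^s$, and put $\Sigma:=\sum|a_i|$ and $\Sigma^-:=\sum\max\{-a_i,0\}$. The left side of \eqref{gap} equals $2\Sigma^-$, and $\Sigma\ge1/(d+1)$. With $\gamma':=\gamma/(1+dr)$ we have $n_i^s=n_i^r+\gamma'\sum_jn_j^r$. So the coordinates of $y$ in the basis $(n_j^r)$ are $a_j+\gamma'(\Sigma-2\Sigma^-)$. One of them is not positive. Hence $\Sigma^-\ge\gamma'(\Sigma-2\Sigma^-)$, which gives $\Sigma^-\ge\gamma'\Sigma/3$ and thus \eqref{gap}.

Now let $\lambda:=c_{16}\gamma^d$, where $c_{16}$ will be chosen small, and define the polytope $K'$ by
\begin{equation}\label{Kprime}
S_{K'}=S_{C_s}+\lambda S_{K+I}.
\end{equation}
By (i), the surface area of $K+I$ is bounded in terms of $d$. Lemma \ref{L2}, applied to the family of all $C_s$, shows that after a translation
\[
\eta:=\delta(K',C_s)\le c_{17}\,c_{16}^{1/d}\,\gamma ,
\]
where $c_{17}$ does not depend on $c_{16}$. If $c_{16}$ is small, then $\eta\le1/(2d+2)$. So $K'$ satisfies (i) and contains $(2d+2)^{-1}B^d$.

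Let $v$ be the point with $\ip v{n_i^s}=h_{K'}(n_i^s)$ for all $i$, and put
\[
t':=\sum_{i=1}^dh_{K'}(n_i^s)-h_{K'}\Bigl(\sum_{i=1}^dn_i^s\Bigr)\ge0,\qquad w_i:=v-t'm_i^s .
\]
The supporting halfspaces of $K'$ with normal vectors $n_1^s,\dots,n_d^s,\one$ intersect in a polyhedron $D\supset K'$, whose vertices are $w_1,\dots,w_d$. For $C_s$ in place of $K'$, the same construction gives $v=v_s$ and $t'=0$. Therefore $|w_i-v_s|\le c_{18}\eta$.

By \eqref{Kprime} and the first step, each remaining facet normal $y$ of $K'$ lies outside $\inter N_r$. For such $y$, \eqref{gap} yields
\[
h_{K'}(y)-\ip{w_i}y\ge c_{15}\gamma-(1+c_{18})\eta>0,
\]
provided that $c_{16}$ is sufficiently small in terms of $d$. Hence $w_1,\dots,w_d\in K'$. On $N_s$ we therefore have $h_{K'}=h_D=\max_i\ip{w_i}{\cdot}$. The set $\conv\{w_1,\dots,w_d\}=F(K',\one)$ is a translate of $t'T$, so (ii) holds with the parameters $s,t'$.

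Similarly, let $v^-$ be the point with $\ip{v^-}{-n_i^s}=h_{K'}(-n_i^s)$ for all $i$. It is within distance $c_{18}\eta$ of $-v_s$. All facet normals of $K'$ other than the directions of the $-n_i^s$ lie outside $-\inter N_r$. The same estimate, with \eqref{gap} applied to $-y$, shows that $v^-\in K'$. This gives (iii).

Finally, $C_s$ has no facet with normal vector $\one$. Hence \eqref{Kprime} and \eqref{prism} give
\[
(t')^{d-1}V_{d-1}(T)=\lambda V_{d-1}(F(K+I,\one))\ge c_{14}c_{16}\gamma^dt^{d-2}.
\]
This proves \eqref{gain}, and in particular $t'>0$.
\end{proof}

Suppose now that a measure of symmetry $f$ satisfies \eqref{both}. Approximating $I$ by the symmetric bodies $I+\varepsilon B^d$, we see that $f(K+I)\ge f(K)$. Since $f$ is invariant under translations and dilatations, the bodies of Lemma \ref{L5} satisfy
\begin{equation}\label{mono}
f(K')\ge f(K+I)\ge f(K).
\end{equation}

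For $j\in\mathbb N$, let $K_{j,j}$ be the polytope \eqref{start} with $s=2^{-j}$ and $t=1/j$. Then $K_{j,j}\to C$, and hence $f(K_{j,j})\to1$. Applying Lemma \ref{L5} successively for $k=j-1,\dots,0$, with $r=2^{-k-1}$ and $s=2^{-k}$, we obtain polytopes $K_{j,k}$ of type $(2^{-k},t_{j,k})$. Put $\vartheta:=(d-2)/(d-1)<1$. By \eqref{gain},
\[
\log\frac1{t_{j,k}}\le\vartheta\log\frac1{t_{j,k+1}}+c_{19}(k+1).
\]
Since $t_{j,j}=1/j$, iteration gives
\[
\log\frac1{t_{j,0}}\le\vartheta^j\log j+c_{19}\sum_{k=0}^\infty(k+1)\vartheta^k .
\]
The right side is bounded in $j$. Thus $t_{j,0}\ge c_{20}$ for all $j$.

The bodies $K_{j,0}$ lie between two fixed balls, so a subsequence converges to some $K_\infty\in\cK^d$. By \eqref{mono}, $f(K_{j,0})\ge f(K_{j,j})\to1$. Hence $f(K_\infty)=1$, and $K_\infty$ is symmetric.

On the other hand, let $\tau$ be the functional \eqref{tau} for the vectors $n_1^1,\dots,n_d^1$. Since $h_T(y)=-\min_i\ip y{e_i}$, we have $\tau(T)=-d+(d+1)=1$. Conditions (ii) and (iii) therefore give $\tau(K_{j,0})=t_{j,0}$ and $\tau(-K_{j,0})=0$. In the limit,
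\[
\tau(K_\infty)\ge c_{20}>0=\tau(-K_\infty).
\]
But $-K_\infty$ is a translate of $K_\infty$, and $\tau$ is translation invariant. This contradiction proves the theorem. \qed

\section{Superminimal measures}\label{sec8}

We saw in Section \ref{sec5} that $f_{\rm M}$ is Minkowski superminimal. Theorem \ref{T2} leaves no candidate for Blaschke addition among the six classical measures. A suitable one is obtained by comparing $K$ with $-K$ through mixed volumes.

\begin{theorem}\label{T4}
For $d\ge2$, the function
\[
f_*(K):=\inf_{M\in\cK^d}\frac{V_1(K,-M)}{V_1(K,M)}
\]
is an affine invariant, Blaschke superminimal measure of symmetry. For $d=2$, the measures $f_{\rm M}$ and $f_{\rm D}=f_{\rm B}$ are superminimal for both additions.
\end{theorem}

\begin{proof}
Taking $M=B^d$, we see that $0\le f_*\le1$. Affine invariance follows from the transformation rule for mixed volumes. If $o\in\inter K$ and $K'$ is close to $K$, then $(1-\varepsilon)K\subset K'\subset(1+\varepsilon)K$. So the monotonicity of mixed volumes shows that $f_*$ is continuous.

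If $K$ is symmetric, then $f_*(K)=1$. Conversely, let $f_*(K)=1$. Applying this to $M$ and to $-M$, we get $V_1(K,M)=V_1(-K,M)$ for all $M\in\cK^d$. Differences of support functions are dense in the continuous functions on the sphere. Hence $S_K=S_{-K}$, and $K$ is symmetric by Minkowski's uniqueness theorem. Superminimality follows from
\[
V_1(K\bs L,M)=V_1(K,M)+V_1(L,M).
\]

In the plane, the two additions coincide, and $\nabla K=\Delta K$. For completeness, we recall the elementary argument for $f_{\rm D}$. Let $p_K$ be the odd part of $h_K$, considered as a function of the angle. The formula $V(K)=\frac12\int_0^{2\pi}(h_K^2-(h_K')^2)$ gives
\[
\alpha_{\rm D}(K)=\frac{q(p_K)}{V(\Delta K)},\qquad q(p):=\frac12\int_0^{2\pi}\bigl((p')^2-p^2\bigr).
\]
By Wirtinger's inequality, the quadratic form $q$ is nonnegative on odd functions. Hence $\sqrt{q(p_K)}$ is subadditive in $K$. By the Brunn--Minkowski inequality, $\sqrt{V(\Delta K)}$ is superadditive. It follows that $\alpha_{\rm D}(K+L)\le\max\{\alpha_{\rm D}(K),\alpha_{\rm D}(L)\}$.
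\end{proof}

Together with Theorems \ref{T1} and \ref{T2}, this completes the classification. Among the six classical measures, exactly $f_{\rm M}$ and $f_{\rm D}=f_{\rm B}$ are superminimal in the plane. For $d\ge3$, only $f_{\rm M}$ is Minkowski superminimal, and none is Blaschke superminimal.

\end{document}
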